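\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsfonts, amsthm, amssymb, amsmath}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{\bf Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Qpbar}{\overline{\Q}_p}

\begin{document}

\title[Katz expansions and Hodge-Tate-Sen weights]{A note on Katz expansions and Hodge-Tate-Sen weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

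\begin{abstract}
We give a short proof that the Galois representation of an overconvergent eigenform of weight $k$ has Hodge-Tate-Sen weights $0$ and $k-1$, as conjectured by Gouv\^{e}a and proved by Pan. The proof works with $q$-expansions of classical forms and with Sen's theory in finite dimension. It needs no perfectoid geometry and no deformation theory.
\end{abstract}

\maketitle

\section{Introduction}
A $p$-adic modular form is a limit of classical forms, and the Galois representation of a classical eigenform has $0$ among its Hodge-Tate weights. This property can be lost in the limit: the operator $q\frac{d}{dq}$ twists Galois representations by the cyclotomic character. Gouv\^{e}a conjectured that it survives for \textit{overconvergent} forms, whatever their slope \cite[Conjecture 4]{Gou94}. In this note we deduce this directly from the Katz expansion of such a form.

\begin{thm}[Corollary \ref{HTS}] \label{main}
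Let $p$ be any prime. If $f$ is an overconvergent eigenform of weight $k\in\Z$ and of any level, then the Hodge-Tate-Sen weights of its semi-simple Galois representation $\rho_f:G_\Q\to\GL_2(\Qpbar)$ are $0$ and $k-1$.
\end{thm}

Here eigenforms are taken for the Hecke operators outside a finite set of primes containing $p$. The theorem was first proved using completed cohomology, by Pan \cite{Pan22} when $\rho_f$ is irreducible and by Howe \cite{Howe20} when $k\neq 1$ and $\rho_f$ is residually absolutely irreducible; see the survey \cite{Pan26}. The general statement, with the simplest proof that we know of, is \cite[Theorem 1.1]{Pan25}. That proof uses the perfectoid modular curve and Scholze's fake-Hasse invariants to show that the Hecke action is locally analytic. It then passes from a pseudo-deformation ring to an affinoid algebra, proves that classical points are dense there, and constructs a Sen polynomial over this algebra by normalizing, blowing up and extending bounded functions.

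We keep Pan's guiding idea, that overconvergence should make a single open subgroup of the local Galois group act trivially modulo $p$ on suitable lattices, so that Sen's theory applies (cf.\ \cite[Remark 2.9]{Pan25}). But none of the steps just listed is needed; in particular we neither use nor reprove the local analyticity theorem. Instead we truncate the Katz expansion of $f$. The truncations are classical forms, and they lie in explicit Hecke-stable lattices. Modulo a fixed power of $p$, these lattices are sums of Hecke modules of \textit{bounded size}, simply because the dimension of the space of modular forms is linear in the weight. As a $p$-adic field has only finitely many extensions of bounded degree, this produces the open subgroup, and we can pass to the limit in the equation satisfied by the Sen operator. Besides standard facts on classical modular curves and forms, the inputs are the theorems of Deligne and Faltings on classical eigenforms, the Tate-Sen estimate for finite free $\Z_p$-modules, and the finite generation of local Galois groups.

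Several of the ideas are old. Multiplying by powers of an Eisenstein series goes back to Serre \cite{Ser73}, and the expansions to Katz \cite[\S 2.6]{Kat73}. The graded pieces of the filtration by the Hasse invariant are familiar from the finiteness theorem of Serre, Tate and Jochnowitz \cite{Joc82}. Calegari and Emerton \cite{CE04}, following Hatada, obtained congruences independent of the weight from a well-chosen Hecke lattice, in their case coming from cohomology.

Section \ref{small} proves a continuity property of the Sen operator. Section \ref{katz} constructs the lattices. The two are combined in Section \ref{weights}.

\section{Small vectors} \label{small}
Let $C$ be the completion of $\Qpbar$, with $|p|=p^{-1}$, and let $\chi$ be the cyclotomic character. Tensor products are over $\Z_p$. In this section $G$ is an open subgroup of $G_{\Q_p}$.

For a continuous finite dimensional $\Q_p$-representation $V$ of $G$, Sen \cite{Sen80} defines a $C$-linear operator $\Theta$ on $C\otimes V$. It is functorial in $V$ and does not change when $G$ is replaced by an open subgroup. If $V$ is Hodge-Tate, then $\Theta$ is semi-simple and its eigenvalues are the Hodge-Tate weights; we give $\chi$ weight $1$. For $\rho:G\to\GL_2(F)$ with $F/\Q_p$ finite, we get a matrix $\Theta_\rho\in\Mat_2(C\otimes F)$. The roots of its characteristic polynomial are the Hodge-Tate-Sen weights of $\rho$, and its trace is the weight of $\det\rho$. The construction of $\Theta$ comes with the following bound.

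\begin{lem} \label{TS}
Let $K/\Q_p$ be a finite Galois extension. There is an integer $c$, depending only on $K$, with the following property. If $G_K$ acts continuously on a finite free $\Z_p$-module $\Lambda$ and trivially on $\Lambda/p^3\Lambda$, then $p^c\Theta$ preserves $\cO_C\otimes\Lambda$.
\end{lem}

\begin{proof}
Let $R_g$ be the matrix of $g\in G_K$ in a basis of $\Lambda$. Tate-Sen descent \cite[Propositions 3.2.6 and 4.1.1]{BC08}, with constants $c_1,c_2>0$ and $c_3>\frac{1}{p-1}$ such that $c_1+2c_2+2c_3<3$, says the following. There are an integer $n$ depending only on $K$, and a matrix $Q$ over $\cO_C$ with $v_p(Q-1)>\frac1{p-1}$, such that the cocycle $R'_g=Q^{-1}R_g\,g(Q)$ is trivial on $G_{K(\mu_{p^\infty})}$ and has entries in $K(\mu_{p^n})$.

Fix $\gamma\in G_{K(\mu_{p^n})}$ with $\log\chi(\gamma)\neq0$. By definition, the matrix of $\Theta$ in the new basis is $\log R'_\gamma/\log\chi(\gamma)$. Since $v_p(R'_\gamma-1)>\frac1{p-1}$, the matrix $\log R'_\gamma$ is integral. Take $c=v_p(\log\chi(\gamma))$.
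\end{proof}

Now let $W$ be a $\Q_p$-Banach space with unit ball $W^o$, on which $G$ acts by linear isometries. Suppose $v\in W$ lies in a finite dimensional continuous subrepresentation of an open subgroup. By functoriality, the vectors $\Theta^iv\in C\otimes W$ do not depend on the choice of this subrepresentation and are additive in $v$. We give $C\otimes W$ the tensor product norm.

\begin{defn}
Let $H$ be an open subgroup of $G$. A vector is \textit{$H$-small} if it lies in a finitely generated $H$-stable $\Z_p$-module $\Lambda\subseteq W^o$ such that $H$ acts continuously on $\Lambda$ and trivially on $\Lambda/p^6\Lambda$.
\end{defn}

The $H$-small vectors form a $\Z_p$-module, which is preserved by equivariant endomorphisms of $W^o$. They stay small when $H$ is shrunk.

\begin{prop} \label{cont}
There is an integer $c$, depending only on $H$, such that
\[\|\Theta^iv\|\leq p^{ci}\|v\|^{1/2}\]
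for all $H$-small $v$ and all $i\geq0$. In particular, $\Theta$ and $\Theta^2$ are continuous on the module of $H$-small vectors.
\end{prop}

\begin{proof}
We may assume $H=G_K$ with $K/\Q_p$ Galois. Let $\Lambda\ni v$ be as in the definition, and let $\Lambda'$ be the $\Z_p$-span of the vectors
\[v'=p^{-3j}(h_1-1)\cdots(h_j-1)v,\qquad j\geq0,\quad h_1,\ldots,h_j\in H.\]
Such a vector lies in $p^{3j}\Lambda$. Hence $\Lambda'\subseteq\Lambda$ and
\[\|v'\|\leq\min(p^{-3j},p^{3j}\|v\|)\leq\|v\|^{1/2}.\]
By construction $(h-1)\Lambda'\subseteq p^3\Lambda'$ for $h\in H$. So $p^{ci}\Theta^iv\in\cO_C\otimes\Lambda'$ by Lemma \ref{TS}.
\end{proof}

\begin{exa}
It is essential that $H$ be fixed. In the space of continuous functions $G\to\Q_p$, the function $\chi$ is a limit of locally constant functions. These are killed by $\Theta$, whereas $\Theta\chi=\chi$.
\end{exa}

\section{Katz expansions} \label{katz}
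Fix $k\in\Z$ and an integer $N\geq3$ \textit{divisible by $p$}. From now on, $l$ always denotes a prime with $l\equiv1\pmod N$. Let $\cX$ be the connected complete modular curve of level $\Gamma(N)$ over $C$, with its usual line bundle $\omega$ and the parameter $q=e^{2\pi i\tau/N}$ at the cusp $\infty$. For $w\geq2$, let $M_w\subseteq\Z_p[[q]]$ be the $\Z_p$-span of the classical forms of weight $w$ and level $\Gamma(N)$ with integer Fourier coefficients. We use the following standard facts. (See \cite[\S 12]{DI95}, noting that $\tau\mapsto N\tau$ changes the level to $\Gamma_0(N^2)\cap\Gamma_1(N)$.)
\begin{itemize}
\item $M_w$ is finite free, $C\otimes M_w=H^0(\cX,\omega^w)$ and $M_w\cap p\Z_p[[q]]=pM_w$.
\item The rank of $M_w$ is an affine function of $w$, by Riemann-Roch.
\item The Hecke operator $T_l$ preserves $M_w$ and is given by
\begin{equation} \label{Tl}
T_lh=U(h)+l^{w-1}h^*,
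\end{equation}
where $U(\sum a_\nu q^\nu)=\sum a_{l\nu}q^\nu$ and $h^*(q)=h(q^l)$.
\end{itemize}

Let $E$ be the Eisenstein series of level one and weight $12(p-1)$ with constant term $1$. By the von Staudt-Clausen theorem $E\equiv1\pmod p$, so $E$ lifts the twelfth power of the Hasse invariant. With $\Delta$ the discriminant form, consider the finite flat map
\[z=\Delta^{p-1}/E:\cX\to\mathbb{P}^1.\]
Its zeros are the cusps, and $\{|z|\leq1\}$ is the ordinary locus (including the discs around the cusps). For rational $\epsilon>0$, put $\cX_\epsilon=\{|z|\leq p^\epsilon\}$. Finally, put $\varpi=p^6$.

\begin{lem} \label{exp}
Let $f\in H^0(\cX_\epsilon,\omega^k)$. There is a power $A=E^s$ with $p^{12}\mid s$, of weight $a\geq 2-k$, such that after multiplying $f$ by a non-zero constant, its $q$-expansion has the form
\begin{equation} \label{Kexp}
f=\sum_{i\geq1}\varpi^ib_iA^{-i},\qquad b_i\in\cO_C\otimes M_{k+ia}.
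\end{equation}
\end{lem}

\begin{proof}
The algebraic sections of $\omega^k$ on $z^{-1}(\mathbb{A}^1)=\{E\neq0\}$ form a finite free $C[z]$-module. As $z$ is finite, a basis $(e_j)$ of this module is also a basis of $H^0(\cX_\epsilon,\omega^k)$ over the ring of functions on the disc $|z|\leq p^\epsilon$. Thus
\[f=\sum_{j}\sum_{\nu\geq0}c_{j,\nu}z^\nu e_j,\qquad |c_{j,\nu}|=O(p^{-\epsilon\nu}).\]
Choose a multiple $s$ of $p^{12}$ so large that $s\epsilon\geq6$, $a\geq2-k$ and all $Ae_j$ are holomorphic on $\cX$. Rescale $e_j$ so that $Ae_j\in\cO_C\otimes M_{k+a}$. Given $\nu$, let $i\geq1$ be the integer with $s(i-2)<\nu\leq s(i-1)$. Then $|c_{j,\nu}|=O(|\varpi|^i)$ and
\[A^iz^\nu e_j=(Ae_j)\,\Delta^{(p-1)\nu}E^{s(i-1)-\nu}\in\cO_C\otimes M_{k+ia}.\]
It remains to rescale $f$ and collect the terms with the same $i$.
\end{proof}

Fix such an $A$. Since $E\equiv l\equiv1\pmod p$ and $p^{12}\mid s$, we have
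\begin{equation} \label{cong}
A\equiv l^a\equiv1\pmod{\varpi^2}.
\end{equation}
The expansion \eqref{Kexp} suggests the following submodules of $M_{k+na}$, for $1\leq i\leq n$:
\[L_n=\sum_{i=1}^n\varpi^iA^{n-i}M_{k+ia},\qquad L_{n,i}=\varpi^iA^{n-i}M_{k+ia}+\varpi L_n.\]

\begin{prop} \label{lattice}
The modules $L_{n,i}$, and hence their sum $L_n$, are stable under all $T_l$. The order of $L_{n,i}/\varpi L_n$ is bounded independently of $n$ and $i$.
\end{prop}

\begin{proof}
Let $w=k+ia$ and $b\in M_w$. For $j\geq0$, formula \eqref{Tl} and the identity $xU(y)=U(x^*y)$ give
\begin{align*}
D_j&:=\sum_{m=0}^j\binom jm(-A)^{j-m}\,T_l(A^mb)\\
&\phantom{:}=U\big((A-A^*)^jb\big)+l^{w-1}(l^aA^*-A)^jb^*.
\end{align*}
The first line lies in $M_{w+ja}$, and the second is divisible by $\varpi^{2j}$ by \eqref{cong}. Hence $D_j\in\varpi^{2j}M_{k+(i+j)a}$. By binomial inversion,
\[T_l(\varpi^iA^{n-i}b)=\sum_{j=0}^{n-i}\binom{n-i}{j}\varpi^iA^{n-i-j}D_j.\]
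The term $j=0$ lies in $\varpi^iA^{n-i}M_w$, and a term with $j\geq1$ lies in $\varpi^jL_n$. This proves the first claim.

For $i\geq2$, multiplication by $\varpi^iA^{n-i}$ sends $AM_{w-a}$ into $\varpi L_n$. So $L_{n,i}/\varpi L_n$ is a quotient of $M_w/AM_{w-a}$. The latter module is torsion free because $A$ is a unit in $\Z_p[[q]]$, and its rank does not depend on $i$. For $i=1$ we get a quotient of $M_{k+a}$. In all cases, $L_{n,i}/\varpi L_n$ has a bounded number of generators and is killed by $\varpi$.
\end{proof}

\section{Hodge-Tate-Sen weights} \label{weights}
We keep the notation of Section \ref{katz}. Let $\mathcal{G}$ be the Galois group of the maximal extension of $\Q(\mu_N)$ unramified outside $N$, and let $G=G_{\Q_p(\mu_N)}$, with its map to $\mathcal{G}$. By Chebotarev's theorem, the arithmetic Frobenius elements $\Frob_l$ above the primes $l\equiv1\pmod N$ are dense in $\mathcal{G}$.

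Let $W^o$ be the module of all functions $G\to\cO_C[[q]]$. We give $W=W^o[\frac1p]$ the supremum norm and let $G$ act by right translation, $(g\phi)(x)=\phi(xg)$. Suppose $\rho:G\to\GL_2(\cO_F)$ is continuous, with $F\subseteq C$ finite over $\Q_p$, and $h\in\cO_C[[q]]$. The function $\phi=\tr\rho\cdot h$ is the image of the identity matrix under
\[\Mat_2(\cO_F)\to W^o,\qquad Y\mapsto\big(x\mapsto\tr(\rho(x)Y)\,h\big).\]
This map is equivariant when $G$ acts on matrices by left multiplication through $\rho$. So $\phi$ is $H$-small for some $H$, and functoriality gives, for $P\in\Z_p[X]$,
\begin{equation} \label{coef}
(P(\Theta)\phi)(x)=\tr\big(\rho(x)P(\Theta_\rho)\big)\,h\quad\text{in }C\otimes Fh.
\end{equation}

Let $w\geq2$. The space $\Qpbar\otimes M_w$ has a basis of Hecke eigenforms $h_j$. Each has a continuous representation $\rho_j:\mathcal{G}\to\GL_2(\Qpbar)$ with $T_lh_j=\tr\rho_j(\Frob_l)h_j$ and $\det\rho_j=\chi^{w-1}$, whose restriction to $G$ is Hodge-Tate of weights $0,w-1$. For cusp forms this is due to Deligne \cite{Del71} and Faltings \cite{Fal87}; for Eisenstein series, $\rho_j=1\oplus\chi^{w-1}$. For $x\in\mathcal{G}$, let $t(x)$ be the operator multiplying each $h_j$ by $\tr\rho_j(x)$. Then $t$ is continuous and $t(\Frob_l)=T_l$. So $t$ takes values in the finite $\Z_p$-algebra $\T\subseteq\End(M_w)$ generated by the $T_l$. For $h\in\cO_C\otimes M_w$, define $\phi_h\in W^o$ by
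\[\phi_h(x)=t(x)h.\]
Writing $h$ in the basis $(h_j)$, we see that $\phi_h$ generates a finite dimensional continuous representation of $G$ and, by \eqref{coef}, that
\begin{equation} \label{cl}
\Theta^2\phi_h=(w-1)\,\Theta\phi_h.
\end{equation}

\begin{prop} \label{unif}
There is an open subgroup $H\subseteq G$ such that $\phi_h$ is $H$-small for all $n\geq1$ and all $h\in\cO_C\otimes L_n$.
\end{prop}

\begin{proof}
The absolute Galois group of a finite extension of $\Q_p$ is topologically finitely generated (\cite{Jan82}, \cite[Theorem 7.4.1]{NSW08}). Choose generators $g_1,\ldots,g_d$ of $G$, and let $\Sigma$ be the finite set of products $g_{i_1}\cdots g_{i_r}$ with $r\geq0$ and $i_1<\cdots<i_r$.

Fix $n$ and let $w=k+na$. Put $R=(\rho_j)_j:G\to\prod_j\Mat_2(\Qpbar)$, and embed $\T$ in the center of this algebra by its eigenvalues. The trace and determinant of each $R(g)$ lie in $\T$. The Cayley-Hamilton identities for $2\times2$ matrices,
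\begin{align*}
Y^2&=\tr(Y)Y-\det Y,\\
YZ+ZY&=\tr(Y)Z+\tr(Z)Y+\tr(YZ)-\tr(Y)\tr(Z),
\end{align*}
allow us to reorder a word in the $R(g_i)$ and remove repetitions, up to sign and $\T$-multiples of shorter words. So every such word lies in $\sum_{\sigma\in\Sigma}\T R(\sigma)$. This module is compact, and the words in the $g_i$ are dense in the profinite group $G$. Hence for every $g\in G$ we can write $R(g)=\sum_\sigma\tau_\sigma R(\sigma)$ with $\tau_\sigma\in\T$. Multiplying by $R(x)$ and taking traces, we obtain
\[g\phi_h=\sum_{\sigma\in\Sigma}\sigma\phi_{\tau_\sigma h},\qquad h\in M_w.\]
Therefore, for every $\T$-submodule $L\subseteq M_w$, the finitely generated $\Z_p$-module
\[\Lambda(L)=\Big\{\sum_{\sigma\in\Sigma}\sigma\phi_{h_\sigma}:h_\sigma\in L\Big\}\subseteq W^o\]
is $G$-stable.

We apply this to the modules of Proposition \ref{lattice}. The $G$-module $\Lambda(L_n)/\varpi\Lambda(L_n)$ is the sum of its $G$-submodules $\Lambda(L_{n,i})/\varpi\Lambda(L_n)$. As a group, each of these is a quotient of $(L_{n,i}/\varpi L_n)^\Sigma$, so its order is at most a constant $B$ independent of $n$ and $i$. The stabilizers of its elements are thus open subgroups of index at most $B$. Being finitely generated, $G$ has only finitely many such subgroups. Their intersection $H$ is open and acts trivially on $\Lambda(L_n)/\varpi\Lambda(L_n)$ for all $n$. This proves the claim for $h\in L_n$. The general case follows because $\cO_C$ acts on $W^o$ by equivariant endomorphisms.
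\end{proof}

\begin{thm} \label{qthm}
Let $f\in\cO_C[[q]]$ be a non-zero series of the form \eqref{Kexp}, and define $T_lf$ by \eqref{Tl} with $w=k$. Let $\rho:\mathcal{G}\to\GL_2(\Qpbar)$ be a continuous representation such that $\det\rho=\chi^{k-1}$ and $T_lf=\tr\rho(\Frob_l)f$ for all $l\equiv1\pmod N$. Then $\rho|_G$ has Hodge-Tate-Sen weights $0,k-1$.
\end{thm}

\begin{proof}
After conjugation, $\rho$ takes values in $\GL_2(\cO_F)$ for some finite $F/\Q_p$. Let $\phi=\tr\rho\cdot f\in W^o$. For $n=p^m$, consider the classical form
\[f_n=\sum_{i=1}^n\varpi^iA^{n-i}b_i\in\cO_C\otimes L_n\]
of weight $k+na$. Modulo $p^m$ we have $A^n\equiv l^{na}\equiv1$. Hence $f_n\equiv f$, and $T_lf_n\equiv T_lf$ by \eqref{Tl}. In other words, the congruence
\[t(x)f_n\equiv\tr\rho(x)f\pmod{p^m}\]
holds for $x=\Frob_l$. By density it holds for all $x\in\mathcal{G}$. Thus $\phi_{f_n}\to\phi$ in $W$ as $m\to\infty$.

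By Proposition \ref{unif}, there is one open subgroup $H$ for which $\phi$ and all $\phi_{f_n}$ are $H$-small. As $k+na\to k$ in $\Z_p$, Proposition \ref{cont} lets us pass to the limit in \eqref{cl}:
\[\Theta^2\phi=(k-1)\,\Theta\phi.\]
Evaluate at $x=1$. Since $f\neq0$, formula \eqref{coef} gives $\tr(\Theta_\rho^2)=(k-1)\tr\Theta_\rho$. On the other hand, $\tr\Theta_\rho=k-1$ because $\det\rho=\chi^{k-1}$. Hence
\[2\det\Theta_\rho=(\tr\Theta_\rho)^2-\tr(\Theta_\rho^2)=0,\]
and the characteristic polynomial of $\Theta_\rho$ is $X(X-(k-1))$.
\end{proof}

We take overconvergent forms in the general sense of \cite[Definition 5.2.5]{Pan22}, which is the one used in \cite{Pan25} and includes the usual one. Such a form is a germ of a section of $\omega^k$ on strict neighborhoods of the canonical locus, in a modular curve over $C$ of arbitrary level (also at $p$). All we need to know about the canonical locus is that it is a union of connected components of the ordinary locus, stable under the Hecke correspondences away from $p$. For an eigenform $f$ with eigenvalues in $\Qpbar$, we normalize $\rho_f$ so that the eigenvalues of the classical Hecke operators are the traces of arithmetic Frobenius elements. (In \cite{Pan25}, Frobenius elements are geometric and $\chi$ has weight $-1$. The two changes cancel.)

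\begin{cor} \label{HTS}
If $f$ is an overconvergent eigenform of weight $k\in\Z$, then $\rho_f$ has Hodge-Tate-Sen weights $0,k-1$.
\end{cor}

\begin{proof}
Pull $f$ back to the (disconnected) modular curve of full level $N$, where $N\geq3$ is divisible by $p$ and by all the excluded primes. The affinoids $\{|z|\leq p^\epsilon\}$ decrease to the ordinary locus as $\epsilon\to0$. By compactness of the associated Berkovich spaces, for small $\epsilon$ distinct components of the ordinary locus lie in distinct components of $\{|z|\leq p^\epsilon\}$, and $f$ is defined on those which meet the canonical locus. Choose one of these, $\mathcal{Y}$, on which $f\neq0$. It is finite flat over the disc $|z|\leq p^\epsilon$, so it contains a zero of $z$, that is, a cusp. The group $\GL_2(\Z/N)$ permutes the cusps transitively, fixes $z$ and commutes with the Hecke correspondences away from $N$. So we may assume that this cusp is $\infty\in\cX$.

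As $\mathcal{Y}$ is smooth and connected, the $q$-expansion of $f$ is non-zero. By Lemma \ref{exp}, applied to the extension of $f|_{\mathcal{Y}}$ by zero to $\cX_\epsilon$, it has the form \eqref{Kexp} up to a constant. For $l\equiv1\pmod N$, the usual computation on the Tate curve \cite[\S1.11]{Kat73} shows that $T_l$ acts on it by \eqref{Tl}. The diamond operator at such an $l$ is trivial, so $\det\rho_f(\Frob_l)=l^{k-1}$, and $\det\rho_f=\chi^{k-1}$ on $\mathcal{G}$. Theorem \ref{qthm} now gives the weights of $\rho_f|_G$. These are also the weights of $\rho_f|_{G_{\Q_p}}$, because $G$ is open in $G_{\Q_p}$.
\end{proof}

\end{document}
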